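\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}\newcommand{\EE}{\mathbb E}\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}\newcommand{\Ff}{\mathcal F}\newcommand{\Kk}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{assumption}{Assumption}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\title{The minimax rate in the statistical Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $D\subset\RR^d$, $d\ge2$, be a smooth bounded domain, and suppose that the Dirichlet-to-Neumann map of the equation
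\[\nabla\cdot(\gamma\nabla u)=0\quad\text{in }D\]
is observed in Gaussian white noise of size $\eps$. For conductivities $\gamma$ that equal one near $\partial D$ and range over a ball of the Sobolev space $H^\alpha$, the minimax rate of estimation in supremum norm is shown to be exactly
\[\log(1/\eps)^{-(\alpha-d/2)}\]
for every real $\alpha>d/2$. For $\alpha\le d/2$ no estimator is uniformly consistent. This determines the exponent left open by Abraham and Nickl, who obtained some positive exponent for integers $\alpha>d+3$. The rate is attained by their Gaussian process posterior mean. The proofs identify the optimal power in the logarithmic stability estimate for the Calder\'on problem on these classes.
\end{abstract}
\tableofcontents

\section{Introduction}

Throughout, $D\subset\RR^d$, $d\ge2$, is a bounded connected open set with smooth boundary. A conductivity $\gamma$ and a boundary voltage $f\in H^{1/2}(\partial D)$ determine the weak solution $u=u_{\gamma,f}\in H^1(D)$ of
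\begin{equation}\label{pde}
\nabla\cdot(\gamma\nabla u)=0\ \text{ in }D,\qquad u=f\ \text{ on }\partial D.
\end{equation}
We extend conductivities by $1$ to $\RR^d$ and work with the classes
\begin{align*}
\Gamma_{m,D'}&=\{\gamma\in C(\RR^d):\ \gamma\ge m,\ \gamma=1\text{ outside }D'\},\\
\Gamma^\alpha_{m,D'}(M)&=\{\gamma\in\Gamma_{m,D'}:\ \norm{\gamma-1}_{H^\alpha(\RR^d)}\le M\}.
\end{align*}
Here $0<m<1$, $M>0$, and $D'$ is a non-empty domain with closure in $D$, written $D'\Subset D$. The \emph{Dirichlet-to-Neumann map} is given by the symmetric bilinear form
\[\ip{\Lambda_\gamma f,g}=\int_D\gamma\nabla u_{\gamma,f}\cdot\nabla v,\qquad v\in H^1(D),\ v|_{\partial D}=g.\]
We write $\norm\cdot_*$ for the operator norm from $H^{1/2}(\partial D)/\CC$ to $H^{-1/2}(\partial D)$, and $\norm\cdot_p$ for $L^p$ norms.

Calder\'on \cite{C80} asked whether $\Lambda_\gamma$ determines $\gamma$. For regular conductivities it does, by Sylvester and Uhlmann \cite{SU87} for $d\ge3$ and Nachman \cite{N96} for $d=2$; for rougher ones see \cite{BU97,HT13,H15,CJLT26}. Under smoothness bounds the inverse map has a modulus of continuity $\log(1/\cdot)^{-\delta}$ (Alessandrini \cite{A88}; see \cite{NS10} for $d=2$), and Mandache \cite{M01} proved that a logarithm is unavoidable.

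Abraham and Nickl \cite{AN19} developed the statistical theory. In their model, recalled in Section \ref{sec:noise}, $\Lambda_\gamma$ is observed in white noise of size $\eps$, and the data $Y$ have law $P^\gamma_\eps$. For integers $\alpha>d+3$ they showed that a Bayesian estimator converges in supremum norm at the rate $\log(1/\eps)^{-\delta}$, for some $\delta>0$. For concentric balls they showed that no exponent above $\alpha(2d-1)/d$ is possible. They left the correct exponent as an open question. We prove that it is $\alpha-d/2$.

The results also cover $L^p$ losses. Put
\[\delta_p=\alpha-\frac d2+\frac dp,\qquad\text{so that}\quad\delta_\infty=\alpha-\frac d2,\quad\delta_2=\alpha.\]
Given $\alpha>d/2$, call $p\in[2,\infty]$ \emph{admissible} unless $d=3$ and $p\le6/(2\alpha-1)$. Every $p\ge3$ is admissible, and every $p\ge2$ is admissible if $d\ne3$ or $\alpha>2$.

\begin{theorem}\label{thm:upper}
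Let $d\ge2$, let $\alpha>d/2$ be real, and let $m_0\in(0,1)$ and $D_0\Subset D$. There is an estimator $\hat\gamma=\hat\gamma_\eps(Y)$ such that for every $M>0$, every admissible $p$ (in particular $p=\infty$) and some $C<\infty$,
\[\sup_{\gamma\in\Gamma^\alpha_{m_0,D_0}(M)}P^\gamma_\eps\big(\norm{\hat\gamma-\gamma}_p>C\log(1/\eps)^{-\delta_p}\big)\to0\quad\text{as }\eps\to0.\]
\end{theorem}

The estimator is the one proposed in \cite{AN19}; see Theorem \ref{thm:post} below. The matching lower bound needs no assumption on the shape of the domains.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $\alpha\ge d/2$, $m_0\in(0,1)$, $D_0\Subset D$, $M>0$ and $2\le p\le\infty$. There is $c>0$ such that, with the infimum taken over all estimators,
\[\inf_{\tilde\gamma}\sup_{\gamma\in\Gamma^\alpha_{m_0,D_0}(M)}P^\gamma_\eps\big(\norm{\tilde\gamma-\gamma}_p>c\log(1/\eps)^{-\delta_p}\big)\to1\quad\text{as }\eps\to0.\]
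\end{theorem}

At $\alpha=d/2$ we have $\delta_\infty=0$, and the classes grow as $\alpha$ decreases. So Theorem \ref{thm:upper} covers every $\alpha$ for which uniformly consistent estimation in supremum norm is possible. (In \cite{AN19} the constraint is $\norm\gamma_{H^\alpha(D)}\le M$. For $M>\norm1_{H^\alpha(D)}$ that class lies between two of ours, so the rate is the same.)

Both theorems come from the following deterministic result and its proof.

\begin{theorem}\label{thm:stab}
Let $d\ge2$, $\alpha>d/2$, $\Gamma=\Gamma^\alpha_{m,D'}(M)$, and let $p$ be admissible. There are $c,C>0$ such that for all small $\omega>0$,
\[c\log(1/\omega)^{-\delta_p}\le\sup\big\{\norm{\gamma_1-\gamma_2}_p:\ \gamma_1,\gamma_2\in\Gamma,\ \norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_*\le\omega\big\}\le C\log(1/\omega)^{-\delta_p}.\]
\end{theorem}

The closest earlier upper bounds assume that the potential $q=\gamma^{-1/2}\Delta\gamma^{1/2}$ is bounded in $W^{k,1}$, $k>d$. Novikov \cite{N11} obtained the exponent $k-d$ for $q$ when $d\ge3$, and Santacesaria \cite{S13} obtained every exponent below $k$ for $\gamma$ when $d=2$. Applied directly to our classes, with $k=\alpha-2$, these give $\alpha-d-2$ and any exponent below $\alpha-2$, respectively. For $d\ge3$ and potentials bounded in $H^s$, $s>d/2$, Isakov, Nagayasu, Uhlmann and Wang \cite{INUW14} obtained the exponent $2s-d$ in the $H^{-s}$ norm. At low regularity, logarithmic estimates without an optimal exponent are proved in \cite{BFR07,CGR13}. More recently, Liimatainen, Salo and Trad \cite{LST26} studied low Fourier modes under band-limitedness or analyticity conditions on $q_1-q_2$, and Sarieddine and Jimenez \cite{SJ26} showed that the linearised forward map has of order $\log(1/\eps)^d$ singular values above $\eps$.

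On the instability side, the exponent $\alpha(2d-1)/d$ comes from the entropy argument of \cite{M01}, a method developed further in \cite{KRS21}. We use a direct construction instead: a real radial conductivity that is concentrated at scale $1/N$ and is exactly invisible to all harmonic polynomials of degree at most $N$. The sources of the techniques are listed at the start of Section \ref{sec:proofs}.

Section \ref{sec:noise} recalls the noise model, Section \ref{sec:bayes} defines the estimator, and Section \ref{sec:remarks} discusses extensions and limitations. The theorems are proved in Section \ref{sec:proofs}. The appendices contain standard facts on Sobolev spaces and two constructions used in the proofs.

\section{Noise model}\label{sec:noise}

We use the continuous model of \cite[Section 2]{AN19}. Fix $r\in\RR$. Let $\HH_r$ be the real Hilbert space of those Hilbert--Schmidt operators from $H^r(\partial D)/\CC$ to the mean-zero functions in $L^2(\partial D)$ that map real functions to real functions. For $\gamma\in\Gamma_{m,D'}$ the operator $\tilde\Lambda_\gamma=\Lambda_\gamma-\Lambda_1$ belongs to $\HH_r$ \cite[Lemma 21]{AN19}. The observation is
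\begin{equation}\label{model}
Y=\tilde\Lambda_\gamma+\eps\WW,
\end{equation}
where $(\WW(T):T\in\HH_r)$ is a centred Gaussian process with covariance $\ip{\cdot,\cdot}_{\HH_r}$. That is, one sees $Y(T)=\ip{\tilde\Lambda_\gamma,T}_{\HH_r}+\eps\WW(T)$ for all $T$. We write $E^\gamma_\eps$ for expectation under $P^\gamma_\eps$. The Cameron--Martin formula gives the likelihood
\begin{equation}\label{lik}
p^\gamma_\eps(Y)=\frac{dP^\gamma_\eps}{dP^1_\eps}(Y)=\exp\Big(\eps^{-2}Y(\tilde\Lambda_\gamma)-\tfrac12\eps^{-2}\norm{\tilde\Lambda_\gamma}^2_{\HH_r}\Big).
\end{equation}
The choice of $r$ affects only the constants in our results.

\section{The Bayesian estimator}\label{sec:bayes}

\subsection{Prior construction}

\begin{assumption}\label{ass}
The base prior $\Pi'$ is a centred Gaussian Borel measure on the real space $C(\bar D)$. Its reproducing kernel Hilbert space $\Hh$ embeds continuously in $H^\alpha(D)$, where $\alpha>d/2$.
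\end{assumption}

For each $\alpha>d/2$ a Whittle--Mat\'ern process satisfies this with $\Hh=H^\alpha(D)$; see \cite[Chapter 11]{GV17}. The assumption of \cite{AN19} is stronger: it also asks for sample paths in $H^\beta(D)$ with $\beta>2+d/2$.

Choose $0<m_1<m_0$ and $D_0\Subset D_1\Subset D$. Let $\chi\in C_c^\infty(D_1)$ take values in $[0,1]$ and equal $1$ on $D_0$. Let $\Phi:\RR\to(m_1,\infty)$ be a smooth bijection with $\Phi(0)=1$, $\Phi'>0$ and bounded derivatives of all positive orders. As in \cite{AN19}, the prior $\Pi$ is the law of
\begin{equation}\label{prior}
\theta=\eps^{d/(\alpha+d)}\chi\theta',\qquad\theta'\sim\Pi',
\end{equation}
on the space $\mathcal X$ of continuous functions vanishing outside $D_1$. The associated conductivity is $\Phi\circ\theta\in\Gamma_{m_1,D_1}$. The posterior $\Pi(\cdot\mid Y)$ has $\Pi$-density proportional to $p^{\Phi\circ\theta}_\eps(Y)$, and we set
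\[\hat\theta=E^\Pi[\theta\mid Y],\qquad\hat\gamma=\Phi\circ\hat\theta.\]

\subsection{Posterior contraction result}

Write $L_\eps=\log(1/\eps)$.

\begin{theorem}\label{thm:post}
Let Assumption \ref{ass} hold, let $p$ be admissible and let $M>0$. There is $C<\infty$ such that, as $\eps\to0$,
\[E^{\gamma_0}_\eps\,\Pi\big(\norm{\theta-\theta_0}_p>CL_\eps^{-\delta_p}\bigm|Y\big)\to0\qquad\text{and}\qquad P^{\gamma_0}_\eps\big(\norm{\hat\theta-\theta_0}_p>CL_\eps^{-\delta_p}\big)\to0,\]
uniformly over all $\gamma_0=\Phi\circ\theta_0\in\Gamma_{m_0,D_0}$ with $\norm{\theta_0}_\Hh\le M$.
\end{theorem}

Theorem \ref{thm:upper} follows on taking $\Hh=H^\alpha(D)$. Indeed, $\Phi$ is Lipschitz, and $\Phi^{-1}\circ\gamma_0$ stays bounded in $H^\alpha$ as $\gamma_0$ ranges over $\Gamma^\alpha_{m_0,D_0}(M)$, by (S2) in Appendix \ref{app:sob}.

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[Electrode measurements]
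The Le Cam comparisons between \eqref{model} and the discrete electrode and spectral models in \cite[Appendix D]{AN19} are uniform over bounded subsets of $\Gamma_{m,D'}$ and use no smoothness. The proof of \cite[Theorem 27]{AN19} therefore transfers Theorems \ref{thm:upper} and \ref{thm:lower} to the electrode model, under the conditions on the electrodes stated there.
\end{remark}

\begin{remark}[Instability in $C^k$]
Taking the amplitude in Section \ref{sec:lower} of order $N^{-k}$ gives real conductivities, bounded in $C^k$, with $\norm{\gamma-1}_\infty\ge cN^{-k}$ and $\norm{\Lambda_\gamma-\Lambda_1}_*\le C2^{-N}$. So no stability exponent above $k$ is possible on $C^k$ balls. In \cite{M01} the threshold is $k(2d-1)/d$ for real coefficients, and the threshold $k$ is reached with complex potentials.
\end{remark}

\begin{remark}[What is not settled]
For $d=3$, $3/2<\alpha\le2$ and $2\le p\le6/(2\alpha-1)$ we do not prove an upper bound matching Theorem \ref{thm:lower}. The estimator does not depend on $M$ or $p$, but it does depend on $\alpha$. We do not identify the best constants.
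\end{remark}

\section{Proofs}\label{sec:proofs}

Exponentially growing solutions recover Fourier coefficients at frequencies $|\xi|\le N$ at a cost $e^{CN}$, up to a non-linear error. We bound this error, in mean square over $\xi$, by a small multiple of the unknown difference itself. It can then be absorbed, and only the frequencies above $N\asymp\log(1/\omega)$ are lost. Absorption arguments appear in \cite{INUW14,AS19}; what is needed here is absorption with solutions that grow only like $e^{CN}$, for all $\alpha>d/2$.

For $d\ge3$ we use the solutions of \cite{SU87} and the localisation and averaging ideas of Haberman and Tataru \cite{HT13}, in a norm adapted to the two frequencies $0$ and $\xi$. For $d=2$ we use Bukhgeim's quadratic phases \cite{B08} in the first-order system of Brown and Uhlmann \cite{BU97}. Integration over the stationary point is used in \cite{BIY15}, and $L^4$ estimates of the kind in Lemma \ref{lem:cauchy} are central to Nachman, Regev and Tataru \cite{NRT20}. The Bayesian argument follows \cite{VZ08,MNP21,GN20,AN19}, except that stability is applied to an $H^\alpha$ approximant of a posterior draw rather than to the rougher draw itself.

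Radial conductivities invisible to low-order harmonics were introduced for cloaking by Ammari, Kang, Lee and Lim \cite{AKLL13}, and \cite{DMMN25} studies the spectra of radial Dirichlet-to-Neumann maps. Our construction inverts the series for a non-linear Fourier transform (see \cite{TT12}). Prescribing its coefficient $b$ in order to control the support is an idea used by Wahls \cite{W17} in fibre optics.

\smallskip
The constants $c,C>0$ may change from line to line. They depend only on the fixed parameters (domains, classes, exponents, prior), and never on $\eps,\omega,N,\xi$ or on the individual conductivities. We put $\ip\xi=1+|\xi|$, $\Ff h(\xi)=\hat h(\xi)=\int e^{-i\xi\cdot x}h(x)\,dx$ and $\norm h_{H^s}=\norm{\ip\cdot^s\hat h}_2$. Facts (S1)--(S4) are stated in Appendix \ref{app:sob}.

\subsection{Comparison of norms and forward continuity}

\begin{lemma}[{\cite[Lemmas 5 and 6]{AN19}}]\label{lem:AN}
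Fix $m$, $D'$ and $K$. If $\gamma,\gamma'\in\Gamma_{m,D'}$ are bounded by $K$ and $T=\Lambda_\gamma-\Lambda_{\gamma'}$, then
\[\norm T_{\HH_r}\le C\norm T_*^{1/2},\qquad\norm T_*\le C\norm T_{\HH_r}^{1/2},\qquad\norm T_{\HH_r}\le C\norm{\gamma-\gamma'}_\infty^{1/2},\]
each inequality holding whenever the norm on its right is at most $c$.
\end{lemma}

If $u_j\in H^1(D)$ solves $\nabla\cdot(\gamma_j\nabla u_j)=0$, the definition and symmetry of $\Lambda_\gamma$ give Alessandrini's identity
\begin{equation}\label{aless}
\ip{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})u_1,u_2}=\int_D(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla u_2,
\end{equation}
where traces are understood on the left. In the next three subsections $\gamma_1,\gamma_2\in\Gamma=\Gamma^\alpha_{m,D'}(M)$, $\alpha>d/2$, $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_*\le\omega$ with $\omega$ small, and $L=\log(1/\omega)$. We fix an open ball $B\supset\bar D$.

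\subsection{Inverse continuity for $d\ge3$}

By (S1) and (S2), the potentials $q_\gamma=\gamma^{-1/2}\Delta\gamma^{1/2}$, $\gamma\in\Gamma$, form a bounded subset of $H^{\alpha-2}$. They are supported in $\bar D'$. For $v,w\in H^1(D)$,
\begin{equation}\label{liou}
\int_D\gamma\nabla(\gamma^{-1/2}v)\cdot\nabla(\gamma^{-1/2}w)=\int_D\nabla v\cdot\nabla w+\ip{q_\gamma v,w}.
\end{equation}
For smooth $v,w$ this is the product rule, since $\ip{q_\gamma,vw}=-\int\nabla\gamma^{1/2}\cdot\nabla(\gamma^{-1/2}vw)$. It extends by density, because by (S1) $\gamma^{\pm1/2}$ multiply $H^1$ into itself and $q_\gamma$ multiplies $H^1$ into $H^{-1}$.

Write $q_j=q_{\gamma_j}$ and $q=q_1-q_2$. If $v_j\in H^1(D)$ and $\Delta v_j=q_jv_j$, then \eqref{liou} shows that $\gamma_j^{-1/2}v_j$ solves \eqref{pde} with the trace of $v_j$, and that
\begin{equation}\label{aless2}
\ip{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})v_1,v_2}=\ip{qv_1,v_2}.
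\end{equation}
The solutions we insert are constructed in Appendix \ref{app:cgo}.

\begin{lemma}\label{lem:cgo}
Let $d\ge3$, $d/2<\sigma<\alpha$ and $a=\min(\alpha-\sigma,1)$. There is $N_0$, uniform over $\Gamma$, such that the following holds for $N\ge N_0$ and $\xi\in\RR^d$ with $0<|\xi|\le N$. There are $\zeta_j\in\CC^d$ and $\psi_j,\tilde\psi_j\in H^\sigma(\RR^d)$, $j=1,2$, with
\[\zeta_1+\zeta_2=-i\xi,\qquad|\zeta_j|\le CN,\qquad\norm{\psi_j}_{H^\sigma}+\norm{\tilde\psi_j}_{H^\sigma}\le CN^{-a/2},\]
such that $v_j=e^{\zeta_j\cdot x}(1+\psi_j+e^{i\xi\cdot x}\tilde\psi_j)$ satisfies $\Delta v_j=q_jv_j$ in $B$.
\end{lemma}

\begin{lemma}\label{lem:q}
For $d\ge3$ and $d/2<\sigma<\alpha$ we have $\norm q_{H^{-\sigma}}\le CL^{2-\alpha-\sigma}$.
\end{lemma}
\begin{proof}
Take $v_1,v_2$ from Lemma \ref{lem:cgo}. Then $\norm{v_j}_{H^1(D)}\le Ce^{CN}$. Since $H^\sigma$ is an algebra,
\[v_1v_2=e^{-i\xi\cdot x}+\sum_{k=-1}^1e^{ik\xi\cdot x}b_k,\qquad\norm{b_k}_{H^\sigma}\le CN^{-a/2}.\]
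By \eqref{aless2} and the duality of $H^{-\sigma}$ and $H^\sigma$, for $0<|\xi|\le N$,
\[|\hat q(\xi)|^2\le Ce^{CN}\omega^2+CN^{-a}\sum_{k=-1}^1\int|\hat q(\kappa)|^2\ip{\kappa+k\xi}^{-2\sigma}\,d\kappa.\]
The solutions no longer appear here, so we need not choose them measurably in $\xi$. Multiply by $\ip\xi^{-2\sigma}$, integrate over $|\xi|\le N$, and use (S3) for $k=\pm1$. On $|\xi|>N$ use the bound on $\norm q_{H^{\alpha-2}}$. This gives
\[\norm q^2_{H^{-\sigma}}\le Ce^{CN}\omega^2+CN^{-a}\norm q^2_{H^{-\sigma}}+CN^{2(2-\alpha-\sigma)}.\]
Take $N=cL$, with $c$ so small that $e^{CN}\le\omega^{-1}$. For small $\omega$ the middle term can be absorbed on the left.
\end{proof}

\begin{lemma}\label{lem:d3}
Let $d\ge3$, $0\le s\le1$ and $s>2-\alpha$. Then $\norm{\gamma_1-\gamma_2}_{H^s}\le CL^{s-\alpha}$.
\end{lemma}
\begin{proof}
Choose $\sigma$ with $\max(d/2,2-s)<\sigma<\alpha$. Splitting frequencies at $\ip\xi=L$ and using Lemma \ref{lem:q},
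\begin{equation}\label{qs}
\norm q_{H^{s-2}}\le L^{s-2+\sigma}\norm q_{H^{-\sigma}}+L^{s-\alpha}\norm q_{H^{\alpha-2}}\le CL^{s-\alpha}.
\end{equation}
We claim that for $\gamma\in\Gamma$ and $w\in H^s$ supported in $\bar D'$,
\begin{equation}\label{ell}
\norm w_{H^s}\le C\norm{(\Delta-q_\gamma)w}_{H^{s-2}}.
\end{equation}
Fix $0<b<\min(\sigma-d/2,1/2)$. By (S1),
\begin{equation}\label{gain}
\norm{hw}_{H^{t-2+b}}\le C_t\norm h_{H^{\sigma-2}}\norm w_{H^t},\qquad s\le t\le1.
\end{equation}
If \eqref{ell} fails, there are $g_k\in\Gamma$ and $w_k$ supported in $\bar D'$ with $\norm{w_k}_{H^s}=1$ and $(\Delta-q_{g_k})w_k\to0$ in $H^{s-2}$. By Rellich's theorem we may assume that $g_k-g\to0$ in $H^\sigma$ for some $g\in\Gamma$. Then $q_{g_k}\to q_g$ in $H^{\sigma-2}$ by (S1) and (S2). The distributions $w_k-q_{g_k}w_k$ are supported in $\bar D'$ and bounded in $H^{s-2+b}$, so a subsequence converges in $H^{s-2}$. They differ from $(1-\Delta)w_k$ by a null sequence. Hence, along the subsequence, $w_k\to w$ in $H^s$, where $w\ne0$ and $\Delta w=q_gw$. Finitely many applications of \eqref{gain} give $w\in H^1$. Now \eqref{liou}, applied to $w$ and $\bar w$, gives $\nabla(g^{-1/2}w)=0$ in $D$. Since $w$ vanishes near $\partial D$, we get $w=0$, a contradiction.

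The function $w=\gamma_1^{1/2}-\gamma_2^{1/2}$ satisfies $(\Delta-q_1)w=\gamma_2^{1/2}q$, and $\gamma_1-\gamma_2=(\gamma_1^{1/2}+\gamma_2^{1/2})w$. By (S1), multiplication by $\gamma_j^{1/2}$ is uniformly bounded on $H^s$, and also on $H^{s-2}$ because $s-2>-\alpha$. The lemma follows from \eqref{ell} and \eqref{qs}.
\end{proof}

\subsection{Inverse continuity for $d=2$}

Identify $x\in\RR^2$ with $z=x_1+ix_2$, and let $\partial,\bar\partial$ be the complex derivatives. In this subsection, norms of functions of $z$ are taken over $B$. Let
\[\Cc h(z)=\frac1\pi\int_B\frac{h(y)}{z-y}\,dy,\]
with $dy$ area measure, and let $\bar\Cc$ be the operator with the conjugate kernel. Then $\bar\partial\Cc h=h=\partial\bar\Cc h$ in $B$. Both kernels are antisymmetric. Both operators are compact on $L^4(B)$, and bounded from $L^{4/3}$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality. For $\tau\ge1$ and $\xi\in\RR^2$ put
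\[Q(x)=x_1^2-x_2^2,\qquad\varphi(x)=\tau Q(x)-\xi\cdot x,\qquad W_\tau h(\xi)=\norm{\Cc(e^{i\varphi}h)}_4+\norm{\bar\Cc(e^{i\varphi}h)}_4.\]

\begin{lemma}\label{lem:cauchy}
With $C$ independent of $\tau$,
\[\norm{W_\tau h}_{L^\infty(\RR^2)}\le C\norm h_{4/3},\qquad\norm{W_\tau h}_{L^4(\RR^2)}\le C\norm h_2.\]
As $\tau\to\infty$, the left-hand sides tend to zero uniformly on relatively compact subsets of $L^{4/3}(B)$ and of $L^2(B)$, respectively.
\end{lemma}
\begin{proof}
The first bound is the mapping property just stated. For the rest we treat $\Cc$; the proof for $\bar\Cc$ is the same. With $k_z(y)=1_B(y)h(y)/(\pi(z-y))$ we have $\Cc(e^{i\varphi}h)(z)=\Ff(e^{i\tau Q}k_z)(\xi)$. The Hausdorff--Young and Hardy--Littlewood--Sobolev inequalities give
\[\int_B\int_{\RR^2}|\Ff(e^{i\tau Q}k_z)|^4\,d\xi\,dz\le C\int_B\norm{k_z}_{4/3}^4\,dz\le C\big\lVert\,|h|^{4/3}*|\cdot|^{-4/3}\big\rVert_3^3\le C\norm h_2^4.\]

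Since $|\Ff(e^{i\tau Q})|=\pi/\tau$, a Schwartz function $k$ satisfies $\norm{\Ff(e^{i\tau Q}k)}_\infty\le C\tau^{-1}\norm{\hat k}_1$. The $L^2$ norm of $\Ff(e^{i\tau Q}k)$ does not depend on $\tau$, so its $L^4$ norm also tends to zero. By density, $\Ff(e^{i\tau Q}k)\to0$ in $L^\infty$ for $k\in L^1$, and in $L^4$ for $k\in L^{4/3}$. If $h$ is bounded, the $k_z$ are bounded in $L^1\cap L^{4/3}$ uniformly in $z\in B$. Dominated convergence in $z$ then gives both limits for this $h$. A relatively compact set has arbitrarily fine finite nets of bounded functions, so the two uniform bounds complete the proof.
\end{proof}

\begin{lemma}\label{lem:d2}
If $d=2$, then $\norm{\gamma_1-\gamma_2}_2\le CL^{-\alpha}$.
\end{lemma}
\begin{proof}
\emph{Step 1: the first-order system.} For $\gamma\in\Gamma$ let $a=-\frac12\partial\log\gamma$. These functions and their conjugates are bounded in $H^{\alpha-1}$, so they form a relatively compact set $\Kk\subset L^2(B)$. Suppose that $U,V\in L^4(B)$ solve
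\begin{equation}\label{dirac}
\bar\partial U=aV,\qquad\partial V=\bar aU.
\end{equation}
Then $U,V\in W^{1,4/3}_{\rm loc}(B)$ by elliptic regularity, and the product rule gives
\[\bar\partial(\gamma^{-1/2}U)=\gamma^{-1/2}(aV+\bar aU)=\partial(\gamma^{-1/2}V),\qquad\bar\partial(\gamma^{1/2}U)=\gamma^{1/2}(aV-\bar aU)=-\partial(\gamma^{1/2}V).\]
As $B$ is a disc, the first identity yields $u\in W^{1,4}(B)$ with $\partial u=\gamma^{-1/2}U$ and $\bar\partial u=\gamma^{-1/2}V$. The second says that $\nabla\cdot(\gamma\nabla u)=0$.

\emph{Step 2: solutions with quadratic phase.} Let $a_j$ correspond to $\gamma_j$. Consider in $L^4(B)$ the equations
\begin{align*}
\mu_1&=\Cc(e^{-i\varphi}a_1\nu_1),&\nu_1&=\bar\Cc\big(e^{i\varphi}\bar a_1(1+\mu_1)\big),\\
\mu_2&=\bar\Cc(e^{-i\varphi}\bar a_2\nu_2),&\nu_2&=\Cc\big(e^{i\varphi}a_2(1+\mu_2)\big).
\end{align*}
The set
\[\Kk'=\big\{a'\,T(ah):\ a,a'\in\Kk,\ T\in\{\Cc,\bar\Cc\},\ \norm h_4\le1\big\}\]
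is relatively compact in $L^{4/3}$. Indeed, $\norm{a'T(ah)}_{4/3}\le C\norm{a'}_2\norm a_2$, so we may replace $\Kk$ by a finite net of bounded functions and use the compactness of $T$ on $L^4$.

Eliminating $\mu_j$ leaves an equation for $\nu_j$ whose linear part has norm at most $\sup_{h\in\Kk'}W_\tau h(\xi)$. By Lemma \ref{lem:cauchy} this is at most $1/2$ for all $\xi$, once $\tau$ is large. A Neumann series then gives solutions with
\begin{equation}\label{munu}
\norm{\mu_j}_4+\norm{\nu_j}_4\le Cw(\xi),\qquad w=W_\tau\bar a_1+W_\tau a_2,
\end{equation}
and $C$ independent of $\tau$. Moreover $w\le C$, and $\norm w_{L^4(\RR^2)}\to0$ as $\tau\to\infty$, uniformly over $\Gamma$.

Let $\Theta(z)=\frac i2\big(\tau z^2-(\xi_1-i\xi_2)z\big)$, so that $\Theta-\bar\Theta=i\varphi$. The pairs
\[(U_1,V_1)=\big(e^\Theta(1+\mu_1),\ e^{\bar\Theta}\nu_1\big),\qquad(U_2,V_2)=\big(e^{-\Theta}\nu_2,\ e^{-\bar\Theta}(1+\mu_2)\big)\]
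solve \eqref{dirac} for $a_1$ and $a_2$. The corresponding $u_j$ satisfy $\norm{\nabla u_j}_2\le Ce^{C(\tau+|\xi|)}$.

\emph{Step 3: absorption.} Put $f=(\gamma_1-\gamma_2)(\gamma_1\gamma_2)^{-1/2}$. Since $\nabla u_1\cdot\nabla u_2=2(\partial u_1\bar\partial u_2+\bar\partial u_1\partial u_2)$, identity \eqref{aless} gives
\[\Big|\int f\big(e^{i\varphi}(1+\mu_1)(1+\mu_2)+e^{-i\varphi}\nu_1\nu_2\big)\Big|\le Ce^{C(\tau+|\xi|)}\omega.\]
By \eqref{munu}, the terms with $\mu_1\mu_2$ and $\nu_1\nu_2$ are at most $Cw(\xi)^2\norm f_2$. For the term linear in $\mu_1$ we transpose $\Cc$:
\[\Big|\int fe^{i\varphi}\mu_1\Big|=\Big|\int\Cc(e^{i\varphi}f)\,e^{-i\varphi}a_1\nu_1\Big|\le W_\tau f(\xi)\norm{a_1}_2\norm{\nu_1}_4.\]
The term linear in $\mu_2$ is treated in the same way. Therefore
\[|\Ff(e^{i\tau Q}f)(\xi)|\le Ce^{C(\tau+|\xi|)}\omega+Cw(\xi)W_\tau f(\xi)+Cw(\xi)^2\norm f_2.\]
By Lemma \ref{lem:cauchy}, the last two terms have $L^2(d\xi)$ norm at most $C(\norm w_{L^4}+\norm w_{L^4}^2)\norm f_2$, with $C$ independent of $\tau$. Fix $\tau$, depending only on $\Gamma$ and $B$, so that this is at most $\pi\norm f_2$.

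For this fixed $\tau$ we have $\norm{e^{i\tau Q}f}_{H^\alpha}\le C$, since $f$ is bounded in $H^\alpha$ and supported in $\bar D'$. Plancherel's theorem, split at $|\xi|=N$, now gives
\[2\pi\norm f_2\le Ce^{CN}\omega+\pi\norm f_2+CN^{-\alpha}.\]
Take $N=cL$ with $c$ small, and note that $|\gamma_1-\gamma_2|\le C|f|$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:stab}}

Let $s_p=d/2-d/p$. Put $s=0$ if $d=2$, and $s=\min(1,s_p)$ if $d\ge3$. In the second case $s>2-\alpha$: for $d\ge4$ because $\alpha>2$, and for $d=3$ because $p$ is admissible. Lemma \ref{lem:d2} or Lemma \ref{lem:d3} thus gives $\norm{\gamma_1-\gamma_2}_{H^s}\le CL^{s-\alpha}$. By (S4) with $R=L$,
\[\norm{\gamma_1-\gamma_2}_p\le CL^{s_p-\alpha}=CL^{-\delta_p}.\tag*{\qed}\]

\subsection{Tests and prior support properties}

Here and in the next subsection we work under the hypotheses of Theorem \ref{thm:post}. All statements hold for small $\eps$, uniformly in $\theta_0$. Put
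\[\eta=\eps^{\alpha/(\alpha+d)},\qquad n=\eta/\eps=\eps^{-d/(\alpha+d)}.\]
The following tests require no smoothness of the conductivities.

\begin{lemma}[{\cite[Lemma 8]{AN19}}]\label{lem:test}
For all $\kappa>0$ and $K'>1$ there are $C_1<\infty$ and tests $\Psi=\Psi_\eps(Y)\in\{0,1\}$ such that $E^{\gamma_0}_\eps\Psi\le e^{-\kappa n^2}$, and $E^\gamma_\eps(1-\Psi)\le e^{-\kappa n^2}$ for all $\gamma\in\Gamma_{m_1,D_1}$ with $\gamma\le K'$ and $\norm{\Lambda_\gamma-\Lambda_{\gamma_0}}_{\HH_r}\ge C_1\eta$.
\end{lemma}

\begin{lemma}\label{lem:prior}
We have $\Pi(\norm{\theta-\theta_0}_\infty\le\eta^2)\ge e^{-Cn^2}$. For every $\kappa>0$ there is $K$ such that the set
\[S=\{\theta\in\mathcal X:\ \norm{\theta-\chi h}_\infty\le\eta^2\text{ for some }h\text{ with }\norm h_\Hh\le K\}\]
satisfies $\Pi(S^c)\le e^{-\kappa n^2}$.
\end{lemma}
\begin{proof}
Let $B_\Hh$ and $B_\infty$ be the closed unit balls of $\Hh$ and $C(\bar D)$. The first is compact in $C(\bar D)$, so $S$ is closed. By Assumption \ref{ass}, the $t$-entropy of $B_\Hh$ in supremum norm is $O(t^{-d/\alpha})$ \cite[Chapter 4]{GN16}. Since $d/\alpha<2$, Theorem 1.2 of Li and Linde \cite{LL99} turns this into
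\[-\log\Pi'(uB_\infty)\le C_0u^{-2d/(2\alpha-d)}\quad\text{for small }u.\]
For $u=n\eta^2=\eps^{(2\alpha-d)/(\alpha+d)}$ the right side equals $C_0n^2$. As $\theta=\chi\theta'/n$ and $\chi\theta_0=\theta_0$, the Gaussian shift inequality \cite[Corollary 2.6.18]{GN16} gives
\[\Pi(\norm{\theta-\theta_0}_\infty\le\eta^2)\ge\Pi'(n\theta_0+uB_\infty)\ge e^{-n^2M^2/2}\,\Pi'(uB_\infty)\ge e^{-Cn^2}.\]
Let $G$ be the standard normal distribution function. Borell's inequality \cite[Section 2.6]{GN16} and the bound $G^{-1}(y)\ge-\sqrt{2\log(1/y)}$ give
\[\Pi(S)\ge\Pi'(uB_\infty+KnB_\Hh)\ge G\big(G^{-1}(\Pi'(uB_\infty))+Kn\big)\ge G\big((K-\sqrt{2C_0})\,n\big).\]
Take $K=\sqrt{2C_0}+\sqrt{2\kappa}$.
\end{proof}

\subsection{Posterior asymptotics: proof of Theorem \ref{thm:post}}

Write $T_\theta=\Lambda_{\Phi\circ\theta}-\Lambda_{\gamma_0}$ and $\ell(\theta)=\log(p^{\Phi\circ\theta}_\eps/p^{\gamma_0}_\eps)$. Under $P^{\gamma_0}_\eps$, formula \eqref{lik} gives
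\[\ell(\theta)=\eps^{-1}\WW(T_\theta)-\tfrac12\eps^{-2}\norm{T_\theta}_{\HH_r}^2.\]
Let $\nu$ be $\Pi$ conditioned on $\{\norm{\theta-\theta_0}_\infty\le\eta^2\}$. On this set $\norm{T_\theta}_{\HH_r}\le C\eta$ by Lemma \ref{lem:AN}. So $\int\ell\,d\nu$ has mean at least $-Cn^2$ and variance at most $Cn^2$. By Jensen's and Chebyshev's inequalities and Lemma \ref{lem:prior}, there is $C_2$ such that the event
\[\mathcal E=\Big\{\int e^{\ell}\,d\Pi\ge e^{-C_2n^2}\Big\}\]
has probability $1-O(n^{-2})$.

Take $\kappa=2C_2+4$ and the corresponding set $S$. The conductivities $\Phi\circ\theta$, $\theta\in S$, have a common bound $K'$. With $\Psi$ and $C_1$ from Lemma \ref{lem:test}, let
\[A=\{\theta\in S:\ \norm{T_\theta}_{\HH_r}\le C_1\eta\},\qquad Z(\theta)=1+\norm{\theta-\theta_0}_\infty.\]
By Fernique's theorem $E^\Pi Z^2\le C$. Fubini's theorem, Lemma \ref{lem:test} on $S\setminus A$, and the Cauchy--Schwarz inequality on $S^c$ give
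\begin{align*}
E^{\gamma_0}_\eps\big[1_{\mathcal E}(1-\Psi)E^\Pi[Z1_{A^c}\mid Y]\big]&\le e^{C_2n^2}\int_{A^c}Z(\theta)\,E^{\Phi\circ\theta}_\eps(1-\Psi)\,d\Pi(\theta)\\
&\le Ce^{C_2n^2}\big(e^{-\kappa n^2}+e^{-\kappa n^2/2}\big)\le Ce^{-2n^2}.
\end{align*}
By Markov's inequality,
\begin{equation}\label{bad}
P^{\gamma_0}_\eps\big(E^\Pi[Z1_{A^c}\mid Y]\le e^{-n^2}\big)\to1.
\end{equation}

Now let $\theta\in A$, let $h$ be as in the definition of $S$, and put $\gamma_1=\Phi\circ(\chi h)$. By (S2), $\gamma_1$ and $\gamma_0$ lie in a fixed class $\Gamma^\alpha_{m_1,D_1}(M')$. Since $\norm{\gamma_1-\Phi\circ\theta}_\infty\le C\eta^2$, Lemma \ref{lem:AN} gives first $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_0}}_{\HH_r}\le C\eta$ and then $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_0}}_*\le C\eta^{1/2}$. The upper bound in Theorem \ref{thm:stab} yields $\norm{\gamma_1-\gamma_0}_p\le CL_\eps^{-\delta_p}$. As $\Phi'$ is bounded away from zero on bounded intervals,
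\[\norm{\theta-\theta_0}_p\le C\eta^2+\norm{\chi h-\theta_0}_p\le CL_\eps^{-\delta_p}\qquad\text{for all }\theta\in A.\]
Together with \eqref{bad} and $Z\ge1$, this proves the first assertion. On the event in \eqref{bad} we also have
\[\norm{\hat\theta-\theta_0}_p\le E^\Pi\big[\norm{\theta-\theta_0}_p\bigm|Y\big]\le CL_\eps^{-\delta_p}+Ce^{-n^2},\]
which proves the second.\qed

\subsection{Proof of the lower bounds}\label{sec:lower}

The next lemma is proved in Appendix \ref{app:radial}. Its point is that the constants do not depend on $N$.

\begin{lemma}\label{lem:radial}
Let $d\ge2$ and $n\ge2$ be integers. There are $c,C,\beta_0>0$, depending only on $d$ and $n$, such that for every integer $N\ge1$ and every $0<\beta\le\beta_0$ there is a positive radial $g\in C^n(\RR^d)$ with the following properties.
\begin{enumerate}
\item[(i)] $g(y)=1$ for $|y|\ge7N$, and all derivatives of $g-1$ of orders $0,\dots,n$ are bounded by $C\beta\ip y^{-d-1}$.
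\item[(ii)] $\int_{|y|\le3}|g-1|\ge c\beta$.
\item[(iii)] For each harmonic polynomial $h$ of degree at most $N$ there is $u\in C^2(\RR^d)$ with $\nabla\cdot(g\nabla u)=0$ in $\RR^d$ and $u=h$ for $|y|\ge7N$.
\end{enumerate}
\end{lemma}

Let $\alpha\ge d/2$ and $\Gamma=\Gamma^\alpha_{m_0,D_0}(M)$. Fix a ball $B(x_*,2R)\subset D_0$ with $R\le1$, and an integer $n\ge\max(\alpha,2)$. Put $\lambda=14N/R$ and $\beta=\beta_1\lambda^{d/2-\alpha}$, with a constant $\beta_1\le\beta_0$. For $x_0\in B(x_*,R)$ define
\[\gamma(x)=\gamma_{N,x_0}(x)=g(\lambda(x-x_0)).\]
By (i), $\gamma=1$ outside $B(x_0,R/2)$, $\norm{\gamma-1}_\infty\le C\beta_1$, and
\[\norm{\gamma-1}_{H^\alpha}\le\lambda^{\alpha-d/2}\norm{g-1}_{H^\alpha}\le C\beta_1.\]
Fix $\beta_1$ so small that $\gamma\in\Gamma$ for all $N$. By (ii) and H\"older's inequality,
\begin{equation}\label{sep}
\norm{\gamma-1}_{L^p(B(x_0,3/\lambda))}\ge c\beta\lambda^{-d/p}\ge c'N^{-\delta_p}.
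\end{equation}

We next show that
\begin{equation}\label{close}
\norm{\Lambda_\gamma-\Lambda_1}_*\le C2^{-N}.
\end{equation}
Let $f,f'\in H^{1/2}(\partial D)$. Expand the harmonic function $u=u_{1,f}$ in homogeneous harmonic polynomials about $x_0$, and let $h$ be the sum of the terms of degree at most $N$. Gradients of terms of different degrees are orthogonal on each ball centred at $x_0$. By homogeneity,
\[\norm{\nabla(u-h)}_{L^2(B(x_0,R/2))}\le2^{-N}\norm{\nabla u}_{L^2(B(x_0,R))}.\]
By (iii), some solution of $\nabla\cdot(\gamma\nabla v)=0$ equals $h$ near $\partial D$. Hence $\Lambda_\gamma-\Lambda_1$ annihilates the trace of $h$. Since $u-h$ is harmonic in $D$, identity \eqref{aless} gives
\[|\ip{(\Lambda_\gamma-\Lambda_1)f,f'}|=\Big|\int(\gamma-1)\nabla(u-h)\cdot\nabla u_{\gamma,f'}\Big|\le C2^{-N}\norm f_{H^{1/2}/\CC}\norm{f'}_{H^{1/2}/\CC},\]
where we used the energy estimate for \eqref{pde}. This is \eqref{close}.

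\begin{proof}[Proof of the lower bound in Theorem \ref{thm:stab}]
Apply \eqref{sep} and \eqref{close} to the pair $(\gamma_{N,x_*},1)$, with $N$ the least integer such that $C2^{-N}\le\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $J\ge2$ distinct points $x_1,\dots,x_J\in B(x_*,R)$. Let $N=\lceil6L_\eps\rceil$, so that $2^{-N}\le\eps^4$, and put $\gamma_j=\gamma_{N,x_j}$. By \eqref{close} and Lemma \ref{lem:AN}, $\norm{\tilde\Lambda_{\gamma_j}}_{\HH_r}\le C\eps^2$. By \eqref{lik}, the Kullback--Leibler divergence between $P^{\gamma_j}_\eps$ and $P^1_\eps$ is at most $C\eps^2$. By Pinsker's inequality their total variation distance is at most $C\eps$.

For $i\ne j$, property (i) gives $\gamma_j-1=o(\beta)$ uniformly on $B(x_i,3/\lambda)$ as $\eps\to0$. With \eqref{sep} this yields $\norm{\gamma_i-\gamma_j}_p>2cL_\eps^{-\delta_p}$ for small $\eps$, where $c$ does not depend on $J$. For any estimator $\tilde\gamma$, the events
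\[A_j=\{\norm{\tilde\gamma-\gamma_j}_p\le cL_\eps^{-\delta_p}\}\]
are therefore disjoint. One of them has $P^1_\eps(A_j)\le1/J$, and then $P^{\gamma_j}_\eps(A_j^c)\ge1-1/J-C\eps$. Let $\eps\to0$ and then $J\to\infty$.
\end{proof}

\appendix
\section{Sobolev spaces}\label{app:sob}

All spaces here are over $\RR^d$. The first two facts are standard; see \cite[Chapters 4 and 5]{RS96}.

\smallskip\noindent\textbf{(S1)} If $s_1+s_2>0$, $s\le\min(s_1,s_2)$ and $s<s_1+s_2-d/2$, then $\norm{fg}_{H^s}\le C\norm f_{H^{s_1}}\norm g_{H^{s_2}}$. In particular, for $\sigma>d/2$, multiplication by an element of $H^\sigma$ is bounded on $H^s$ whenever $-\sigma<s\le\sigma$.

\smallskip\noindent\textbf{(S2)} Let $\sigma>d/2$, and let $F$ be smooth near a compact interval $I\ni0$, with $F(0)=0$. On any $H^\sigma$-bounded set of $I$-valued functions, $h\mapsto F\circ h$ is bounded and continuous into $H^\sigma$.

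\smallskip\noindent\textbf{(S3)} If $\sigma>d/2$ and $0\le b\le2\sigma$, then $\int\ip\eta^{-b}\ip{\eta-\kappa}^{-2\sigma}\,d\eta\le C\ip\kappa^{-b}$.

On $|\eta|\ge|\kappa|/2$ this is immediate. Elsewhere $\ip{\eta-\kappa}\ge\max(\ip\kappa/2,\ip\eta)$, so the integrand is at most $C\ip\kappa^{-b}\ip\eta^{-2\sigma}$.

\smallskip\noindent\textbf{(S4)} Let $2\le p\le\infty$, $s_p=d/2-d/p$, $0\le s\le s_p$ and $s<d/2<\alpha$. For $R\ge1$,
\[\norm h_p\le C\big(R^{s_p-s}\norm h_{H^s}+R^{s_p-\alpha}\norm h_{H^\alpha}\big).\]
To see this, split $\hat h$ at $\ip\xi=R$. For $p<\infty$ use the embedding $H^{s_p}\subset L^p$. For $p=\infty$ bound $\norm{\hat h}_1$ by the Cauchy--Schwarz inequality.

\section{Exponentially growing solutions: proof of Lemma \ref{lem:cgo}}\label{app:cgo}

In this appendix $\eta,\kappa\in\RR^d$ are frequency variables, and $q$ stands for either $q_1$ or $q_2$.

\paragraph{Step 1: a localised Green operator.}
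Let $\zeta=\tau e+ib$ with $e,b\in\RR^d$, $|e|=1$, $b\perp e$ and $|b|=\tau\ge1$. Then $\zeta\cdot\zeta=0$, and $\Delta+2\zeta\cdot\nabla$ has symbol $P(\eta)=-|\eta|^2+2i\zeta\cdot\eta$. Writing $\eta+b=y_1e+y'$ with $y'\perp e$, we find
\[P(\eta)=(\tau-|y'|+iy_1)(\tau+|y'|+iy_1).\]
The zero set $\Sigma$ of $P$ is a $(d-2)$-sphere of radius $\tau$ contained in $\{|\eta|\le2\tau\}$. The first factor has modulus $h(\eta)=\dist(\eta,\Sigma)$, and the second has modulus between $\max(\tau,h)$ and $2\tau+h$. Hence
\[|P|\asymp h(\tau+h),\qquad g:=(|P|+\tau)^{-1}\asymp(1+h)^{-1}(\tau+h)^{-1},\]
and $g(\eta')\le C\ip{\eta-\eta'}^2g(\eta)$.

For $0<s\le\nu$, the part of $\Sigma$ in a ball of radius $2\nu$ is covered by $C(\nu/s)^{d-2}$ balls of radius $s$. So $\{h\le s\}$ meets any ball of radius $\nu$ in measure at most $Cs^2\nu^{d-2}$. Summing over dyadic values of $h$ gives, for all $\eta_0$ and all $\nu\ge1$,
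\begin{equation}\label{balls}
\int_{B(\eta_0,1)}|P|^{-1}\le Cg(\eta_0),\qquad\int_{B(\eta_0,\nu)}g^2\le C\tau^{-2}\nu^{d-2}\log(2\nu).
\end{equation}
Thus $E=\Ff^{-1}(1/P)$ is a tempered fundamental solution. Fix $\chi_0\in C_c^\infty(\RR^d)$ equal to $1$ near $\bar B-\bar B$, and let $Gf=(\chi_0E)*f$. If $f$ is supported in $\bar D'$, then $(\Delta+2\zeta\cdot\nabla)Gf=f$ in $B$. The multiplier of $G$ is $(2\pi)^{-d}\hat\chi_0*(1/P)$. By \eqref{balls} and the rapid decay of $\hat\chi_0$, its modulus is at most $Cg$.

It follows that $e^{\zeta\cdot x}(1+\psi)$ solves $\Delta v=qv$ in $B$ whenever $\psi\in H^\sigma$ satisfies
\begin{equation}\label{fix}
\psi=Gq+G(q\psi).
\end{equation}

\paragraph{Step 2: estimates in a norm with two centres.}
Define
\[\rho(\eta)=\min(\ip\eta,\ip{\eta-\xi}),\qquad\norm\psi_\rho=\norm{\rho^\sigma\hat\psi}_2.\]
For fixed $\xi$ this is an equivalent norm on $H^\sigma$. The weight $\rho$ is $1$-Lipschitz, and $\int\rho^{-2\sigma}\le C$ uniformly in $\xi$. Set
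\[Z_0=\int\rho^{2\sigma}g^2|\hat q|^2,\qquad Z_1=\iint_{\rho(\eta)<2|\kappa|}\frac{\rho(\eta)^{2\sigma}g(\eta)^2}{\rho(\eta-\kappa)^{2\sigma}}\,|\hat q(\kappa)|^2\,d\eta\,d\kappa.\]
We claim that
\begin{equation}\label{op}
\norm{Gq}_\rho^2\le CZ_0,\qquad\norm{G(q\psi)}_\rho^2\le C(\tau^{-a}+Z_1)\norm\psi_\rho^2.
\end{equation}
The first bound is clear. Since $q\in H^{-\sigma}$, the convolution $\hat q*\hat\psi$ converges absolutely, and
\[\norm{G(q\psi)}_\rho^2\le C\int\rho(\eta)^{2\sigma}g(\eta)^2\Big(\int|\hat q(\kappa)|\,|\hat\psi(\eta-\kappa)|\,d\kappa\Big)^2d\eta.\]
By the Cauchy--Schwarz inequality, the region $|\kappa|>\rho(\eta)/2$ contributes at most $CZ_1\norm\psi_\rho^2$.

In the region $|\kappa|\le\rho(\eta)/2$ we have $\rho(\eta)\le2\rho(\eta-\kappa)$. Apply the Cauchy--Schwarz inequality there, separating the factor $\ip\kappa^{\alpha-2}|\hat q(\kappa)|$, and substitute $\eta=\eta'+\kappa$. The contribution is at most
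\[C\norm q^2_{H^{\alpha-2}}\norm\psi_\rho^2\ \sup_{\eta'}\int_{2|\kappa|\le\ip{\eta'+\kappa}}g(\eta'+\kappa)^2\ip\kappa^{4-2\alpha}\,d\kappa.\]
By \eqref{balls}, the part $|\kappa|\le4\tau$ of the last integral is at most
\[C\tau^{-2}\sum_{\nu=1,2,4,\dots;\ \nu\le8\tau}\nu^{2+d-2\alpha}\log(2\nu)\le C\tau^{-\min(2,\,2\alpha-d)}\log^2(2\tau).\]
On the remaining part $|\eta'+\kappa|\ge2|\kappa|-1\ge|\kappa|+2\tau$. Hence $h(\eta'+\kappa)\ge|\kappa|$ and $g(\eta'+\kappa)\le C|\kappa|^{-2}$, so that part is at most $C\tau^{d-2\alpha}$. Since $a<\min(2,2\alpha-d)$, this proves \eqref{op}.

\paragraph{Step 3: a random choice of $\zeta$.}
Let $e_1,e_2$ be the first two vectors of a uniformly distributed orthonormal basis of $\xi^\perp$; this requires $d\ge3$. Let $t$ be independent and uniform on $[N,2N]$. Put
\[\tau=(t^2+|\xi|^2/4)^{1/2}\in[N,3N],\qquad\zeta_1=\tau e_1+ite_2-\tfrac i2\xi,\qquad\zeta_2=-\tau e_1-ite_2-\tfrac i2\xi.\]
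Both vectors have the form used in Step 1, and they have the same law. We show, for $\zeta=\zeta_1$, that
\begin{equation}\label{EZ}
\EE Z_0+\EE Z_1\le CN^{-a}.
\end{equation}

Fix $\eta\notin\{0,\xi\}$. Let $A=\eta\cdot(\eta-\xi)$, let $l$ be the length of the projection of $\eta$ on $\xi^\perp$, and let
\[R=|\eta|\,|\eta-\xi|=(A^2+|\xi|^2l^2)^{1/2}\le|A|+Nl.\]
We have $P(\eta)=-A-2te_2\cdot\eta+2i\tau e_1\cdot\eta$ and $\tau\ge t$. So $|P(\eta)|$ is at least the length of $(A,0)+2t(e_2\cdot\eta,e_1\cdot\eta)$. This vector has the law of $(A,0)+2lX$, where $X$ consists of the first two coordinates of $t\vartheta$ and $\vartheta$ is uniform on the unit sphere of $\RR^{d-1}$. The vector $t\vartheta$ has length at most $2N$ and density at most $CN^{1-d}$. Hence $|X|\le2N$, and $X$ has density at most $CN^{-2}$.

If $|A|\ge8Nl$, then $|P(\eta)|\ge|A|/2\ge R/3$. Otherwise $R\le9Nl$, and the density bound gives $\Pr(|P(\eta)|\le s)\le Cs^2(Nl)^{-2}$. In both cases $\Pr(|P(\eta)|\le s)\le Cs^2R^{-2}$ for all $s>0$. Consequently
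\[\EE g(\eta)^2\le\int_0^\infty\frac{2\Pr(|P(\eta)|\le s)}{(s+N)^3}\,ds\le C\,\frac{\log(2+R/N)}{(R+N)^2}\le CN^{-a}(R+N)^{a-2}.\]

Let $\bar\rho=\max(\ip\eta,\ip{\eta-\xi})$. Since $|\eta|+|\eta-\xi|\le2\sqrt R+N$, we have $\rho\bar\rho\le C(R+N)$. Also $2\sigma-2+a>0>a-2$ and $\sigma+a\le\alpha$. Therefore
\begin{equation}\label{Eg}
\rho^{2\sigma}\,\EE g^2\le CN^{-a}\rho^{2\sigma-2+a}\bar\rho^{\,a-2}\le CN^{-a}\min\big(\ip\eta^{2\alpha-4},\ip{\eta-\xi}^{2\alpha-4}\big).
\end{equation}
This gives $\EE Z_0\le CN^{-a}\norm q_{H^{\alpha-2}}^2$.

For $Z_1$ it suffices to bound the expected $\eta$-integral by $CN^{-a}\ip\kappa^{2\alpha-4}$. If $\alpha\ge2$, the minimum in \eqref{Eg} is $\rho(\eta)^{2\alpha-4}\le C\ip\kappa^{2\alpha-4}$ on the domain of integration, and we use $\int\rho^{-2\sigma}\le C$. If $\alpha<2$, use
\[\rho(\eta-\kappa)^{-2\sigma}\le\ip{\eta-\kappa}^{-2\sigma}+\ip{\eta-\xi-\kappa}^{-2\sigma}.\]
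Pair the first term with $\ip\eta^{2\alpha-4}$ and the second with $\ip{\eta-\xi}^{2\alpha-4}$, and apply (S3) with $b=4-2\alpha$. This proves \eqref{EZ}.

\paragraph{Step 4: conclusion.}
By \eqref{EZ}, some choice of $(e_1,e_2,t)$ gives $Z_0+Z_1\le CN^{-a}$ for both $(q_1,\zeta_1)$ and $(q_2,\zeta_2)$. For large $N$, \eqref{op} shows that in each case \eqref{fix} has a solution with $\norm\psi_\rho\le CN^{-a/2}$. Split $\hat\psi$ between the half-space $\{|\eta|\le|\eta-\xi|\}$ and its complement. This writes $\psi=\psi_j+e^{i\xi\cdot x}\tilde\psi_j$ with $\norm{\psi_j}^2_{H^\sigma}+\norm{\tilde\psi_j}_{H^\sigma}^2=\norm\psi_\rho^2$.\qed

\section{Invisible radial conductivities: proof of Lemma \ref{lem:radial}}\label{app:radial}

We work in the variable $t=\log|y|$. Put
\[k_0=\frac{d-2}2,\qquad K=d+1,\qquad T=1+\tfrac12\log(5N^2),\]
so that $e^T\le7N$. Let $X$ be the Banach space of real $w\in W^{n,1}(\RR)$ supported in $[0,T]$, with norm
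\[\norm w_X=\sum_{l=0}^n\frac1{l!}\int e^{Kt}|w^{(l)}(t)|\,dt.\]
Its elements belong to $C^{n-1}(\RR)$. Integrating from $t$ to $T$ gives
\begin{equation}\label{pt}
|w^{(l)}(t)|\le Ce^{-Kt}\norm w_X,\qquad0\le l\le n-1.
\end{equation}
All constants below depend only on $d$ and $n$.

\paragraph{Step 1: the linear problem.}
We construct $F\in X$, and $t_0\in(0,1/2)$ independent of $N$, such that
\begin{equation}\label{lin}
\norm F_X\le C,\qquad F(t_0)\ge\tfrac12,\qquad\int F(t)e^{2(k_0+k)t}\,dt=0\quad(k=0,\dots,N).
\end{equation}
Fix a real even Schwartz function $\phi$ on $\RR$ with $\hat\phi=1$ on $[-1,1]$. Let $\mu$ be the unit point mass at $0$ minus $\phi(s)\,ds$. Then $\int e^{i\vartheta s}\,d\mu(s)=0$ for $|\vartheta|\le1$. Define
\[\varrho(s)=1+4N^2\sin^2\frac s{2N},\qquad\text{so that}\quad1\le\varrho(s)\le\min(1+s^2,5N^2).\]
For $0\le k\le N$, the power $\varrho^k$ is a trigonometric polynomial with frequencies in $[-1,1]$. Hence $\int\varrho^k\,d\mu=0$.

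Take $\chi_1\in C_c^\infty((0,2t_0))$ with $0\le\chi_1\le1=\chi_1(t_0)$, and let
\[F(t)=\int\chi_1\big(t-\tfrac12\log\varrho(s)\big)\,\varrho(s)^{-k_0}\,d\mu(s).\]
Then $F$ is supported in $[0,T]$, and $\norm F_X\le\norm{\chi_1}_X\int(1+s^2)^{K/2}\,d|\mu|$. The $k$th integral in \eqref{lin} is a multiple of $\int\varrho^k\,d\mu$, so it vanishes. Finally,
\[F(t_0)\ge1-\int_{\{\varrho<e^{2t_0}\}}|\phi|.\]
Since $2N|\sin(s/2N)|\ge\frac2\pi\dist(s,2\pi N\mathbb Z)$, the set $\{\varrho<e^{2t_0}\}$ lies within distance $C\sqrt{t_0}$ of $2\pi\mathbb Z$. The last integral is thus at most $C\sqrt{t_0}$, uniformly in $N$. A small fixed $t_0$ gives \eqref{lin}.

\paragraph{Step 2: the non-linear correction.}
For $w\in X$ and $\kappa\ge0$, let $(a_\kappa,b_\kappa)$ solve
\begin{equation}\label{zs}
a_\kappa'=we^{-2\kappa t}b_\kappa,\qquad b_\kappa'=we^{2\kappa t}a_\kappa,\qquad(a_\kappa,b_\kappa)=(1,0)\text{ for }t\le0.
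\end{equation}
Picard iteration gives
\begin{equation}\label{picard}
b_\kappa(T)=\sum_{j\text{ odd}}\int_{t_1<\dots<t_j}w(t_1)\cdots w(t_j)\,e^{2\kappa(t_1-t_2+\dots+t_j)}\,dt_1\cdots dt_j.
\end{equation}
For odd $j\ge3$ put $x=t_1-t_2+\dots+t_j$ and $s_i=t_i-x$. As $j$ is odd, the point $s$ ranges over
\[\Omega_j=\{s\in\RR^j:\ s_1<\dots<s_j,\ s_1-s_2+\dots+s_j=0\},\]
which does not depend on $x$. The change to the variables $(x,s_1,\dots,s_{j-1})$ preserves Lebesgue measure. Define $B_1(w)=w$ and
\[B_j(w_1,\dots,w_j)(x)=\int_{\Omega_j}\prod_{i=1}^jw_i(x+s_i)\,ds_1\cdots ds_{j-1}.\]
The $j$th term of \eqref{picard} is then $\int B_j(w,\dots,w)(x)\,e^{2\kappa x}\,dx$.

The ordering of the $t_i$ implies $t_1\le x\le t_j$. So $B_j(w_1,\dots,w_j)$ is supported in $[0,T]$, and $e^{Kx}\le\prod_ie^{Kt_i}$ wherever the integrand is non-zero. Leibniz's rule and the inverse change of variables now give
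\[\norm{B_j(w_1,\dots,w_j)}_X\le\prod_{i=1}^j\norm{w_i}_X.\]
If $\beta\norm F_X\le1/8$, the map $w\mapsto\beta F-\sum_{j=3,5,\dots}B_j(w,\dots,w)$ is therefore a contraction of the closed ball of radius $2\beta\norm F_X$ in $X$. Its fixed point satisfies
\begin{equation}\label{w}
\norm w_X\le C\beta,\qquad\norm{w-\beta F}_X\le C\beta^3,
\end{equation}
and $b_\kappa(T)=\beta\int F(x)e^{2\kappa x}\,dx$. By \eqref{lin},
\begin{equation}\label{zero}
b_\kappa(T)=0\qquad\text{for }\kappa=k_0,\ k_0+1,\ \dots,\ k_0+N.
\end{equation}
For these $\kappa$ we have $a_\kappa(T)\ne0$, by uniqueness for \eqref{zs}.

\paragraph{Step 3: the conductivity.}
Write $a=a_{k_0}$ and $b=e^{-2k_0t}b_{k_0}$. These are $C^n$ functions with
\begin{equation}\label{ab}
a'=wb,\qquad b'=wa-2k_0b,\qquad b(0)=b(T)=0.
\end{equation}
Since $k_0\ge0$, Gronwall's inequality gives $|a|+|b|\le e^{\norm w_1}\le2$. Integrate \eqref{ab} backwards from $T$ and use $K\ge2k_0$. For $0\le t\le T$ this yields
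\[|b(t)|\le2\int_t^Te^{2k_0(s-t)}|w(s)|\,ds\le C\beta e^{-Kt},\qquad|a(t)-a(T)|\le C\beta^2e^{-Kt}.\]
In particular $a(T)=1+O(\beta^2)$. Differentiating \eqref{ab} repeatedly and using \eqref{pt}, we find that the derivatives of $a$ and $b$ of orders $1,\dots,n$ are at most $C\beta e^{-Kt}$. Define
\[z(t)=\frac{a(t)+b(t)}{a(T)},\qquad g(y)=z(\log|y|)^2.\]
The function $z$ is constant for $t\le0$, equals $1$ for $t\ge T$, and is positive if $\beta_0$ is small. The bounds above give (i).

By \eqref{ab}, \eqref{w} and \eqref{pt}, uniformly in $t$,
\[(z-1)'+2k_0(z-1)=wz+2k_0\big(a/a(T)-1\big)=\beta F+O(\beta^2).\]
By \eqref{lin} and \eqref{pt}, $F\ge1/4$ on an open interval $I\subset(0,1)$ around $t_0$ that does not depend on $N$. Test the last identity against a fixed non-negative, non-zero function in $C_c^\infty(I)$, and integrate by parts. For small $\beta_0$ this gives $\int_I|z-1|\ge c\beta$. Since $|g-1|\ge|z-1|$ at corresponding points, (ii) follows.

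\paragraph{Step 4: invisibility.}
Let $\kappa=k_0+k$ with $0\le k\le N$, and put $v_\pm=a_\kappa e^{\kappa t}\pm b_\kappa e^{-\kappa t}$. By \eqref{zs}, $v_\pm'=\kappa v_\mp\pm wv_\pm$. Hence
\[v_+''=(\kappa^2+w'+w^2)\,v_+.\]
For a homogeneous harmonic polynomial $h$ of degree $k$ define
\[V_h(y)=a_\kappa(T)^{-1}\,|y|^{-\kappa}\,v_+(\log|y|)\,h(y).\]
This is a constant multiple of $h$ for $|y|\le1$. By \eqref{zero} it equals $h$ for $|y|\ge e^T$. In polar coordinates, any $v\in C^2(\RR)$ satisfies
\[\Delta\big(|y|^{-\kappa}v(\log|y|)h(y)\big)=|y|^{-\kappa-2}\,(v''-\kappa^2v)(\log|y|)\,h(y),\qquad y\ne0.\]
So $\Delta V_h=qV_h$ on $\RR^d$, where $q(y)=|y|^{-2}(w'+w^2)(\log|y|)$ vanishes near the origin and does not depend on $h$. For $h=1$ we have $V_1=g^{1/2}$. Therefore $u=V_h/V_1$ satisfies
\[\nabla\cdot(g\nabla u)=V_1\Delta V_h-V_h\Delta V_1=0,\]
and $u=h$ for $|y|\ge7N$. Property (iii) follows by linearity.\qed

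\end{document}
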